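# Sharp bounds on the Brown-York energy in stationary spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp Minkowski inequality for arbitrary closed surfaces in asymptotically flat stationary vacuum exteriors, assuming neither staticity nor axial symmetry. It bounds the conserved Brown-York energy by the ADM mass and the twist energy outside the surface, and is saturated by the Schwarzschild spheres. We also introduce a reference term, defined by an isometric embedding, which depends only on the boundary metric and its Killing vector. With this reference the energy obeys a monotonicity formula along convex foliations. For Kerr-Newman black holes it is an elementary function, which rises strictly from a non-negative value to the total mass. A further bound covers axisymmetric spacetimes with matter and ergoregions.

## I. Introduction

Gravity has no local energy density, so the energy of a finite region has to be read off from its boundary. Such a quasi-local energy becomes useful once it can be compared with the total mass. For bodies in equilibrium, the comparison should allow any shape of the boundary, and it should allow rotation.

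Much is known without rotation. Shi and Tam proved that the Brown-York mass is non-negative [1]. Upper bounds come from Minkowski inequalities, which estimate the total mean curvature from below. These were found in Schwarzschild spaces [2] and extended to all static vacuum exteriors by McCormick [3]. Harvie and Wang settled the case of equality [4], and Harvie included matter [5]. To our knowledge, no such inequality has been available for stationary spacetimes that are not static.

The energy of Brown and York is a charge of the boundary stress tensor [6]. Zhang stressed that in a rotating spacetime the time-time component of this tensor differs from the mean curvature of a surface in a slice [7]. He integrated that component over the Boyer-Lindquist spheres of Kerr-Newman, subtracted flat space in spheroidal coordinates, and compared the result with $m$ and $2m$. Other evaluations use slow rotation [8], counterterms or elliptic integrals [9], or a Kerr-Schild background [10]. These treat particular surfaces in particular metrics.

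Here we treat general surfaces in general stationary spacetimes. We work with the conformal metric on the space of Killing orbits. In that metric, let $8\pi h$ be the total mean curvature of an outward minimizing surface, and let $R$ be its area radius. Our main result is that, in a vacuum exterior of mass $M\ge0$,
$$h^2\ge R^2+M^2 . \tag{1}$$
In section II we express the Brown-York energy through $h$, construct the reference, and evaluate both for Kerr-Newman. In section III we prove (1) and the other bounds. Section IV is the conclusion.

## II. Brown-York energy of a stationary boundary

Let $\xi=\partial_t$ be the stationary Killing vector, and $B$ a timelike hypersurface tangent to $\xi$ with closed cross sections. Its metric is $\gamma_{ab}$, its outward second fundamental form is $K_{ab}$, and its stress is $8\pi\tau_{ab}=K\gamma_{ab}-K_{ab}$. The charge of the current $\tau^{ab}\xi_b$ is
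$$Q=-\frac1{8\pi}\int_{t={\rm const}}\sqrt{-\gamma}\,\big(K-K^t{}_t\big)\,d^2y . \tag{2}$$
The measure is the area element times the lapse. The lapse is omitted in [7], which matters at the horizon, as we show in section III.

Where $\xi$ is timelike, write
$$ds^2=-f(dt+A)^2+f^{-1}\hat g,\qquad f=e^{2\psi}. \tag{3}$$
Here $\hat g$ is the conformal orbit metric [11], and $B$ projects to a closed surface $\Sigma$ in the orbit space. Unless stated otherwise, all three-dimensional notions refer to $\hat g$. We denote by $\hat\sigma$, $\nu$, $k$ and $H$ the metric, outward normal, second fundamental form and mean curvature of $\Sigma$.

Let $x$ be the distance from $\Sigma$, and extend $t$ off $B$ so that $A_x=0$. Then $ds^2=f^{-1}dx^2+\gamma$ with $\gamma=-f(dt+A)^2+f^{-1}\hat\sigma$. Thus $K_{ab}=\frac12\sqrt f\,\partial_x\gamma_{ab}$ and $\sqrt{-\gamma}=\sqrt{\hat\sigma/f}$. Moreover $\gamma^{-1}(dt,dt+A)=-1/f$ and $\gamma^{-1}(dt,\partial_xA)=-f\langle A,\partial_xA\rangle$. It follows that
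$$\sqrt{-\gamma}\,K=\sqrt{\hat\sigma}\,(H-\psi_\nu),\qquad \sqrt{-\gamma}\,K^t{}_t=\sqrt{\hat\sigma}\,\Big(\psi_\nu+\tfrac12f^2\,dA(\nu,A^\sharp)\Big),$$
where $\psi_\nu=\nu(\psi)$. The second expression integrates to $4\pi$ times the Komar mass $M_K$. Therefore
$$Q=-h+\tfrac12(M_\psi+M_K),\qquad h=\frac1{8\pi}\int_\Sigma H,\qquad M_\psi=\frac1{4\pi}\int_\Sigma\psi_\nu . \tag{4}$$

We call the region $\mathcal O$ outside $\Sigma$ a *vacuum exterior* if the following hold. It is connected and orientable, with one end. The vacuum equations and $f>0$ hold up to $\Sigma$. At infinity we have the standard expansions [12]
$$\hat g_{ij}=\delta_{ij}+O(r^{-2}),\qquad \psi=-M/r+O(r^{-2}),\qquad A_i=O(r^{-2}),$$
with the corresponding decay of derivatives. The constant $M$ is the ADM mass. In terms of the twist form $\omega=f^2*dA$, the field equations read [11]
$${\rm Ric}=2\,d\psi\otimes d\psi+\frac{\omega\otimes\omega}{2f^2},\qquad \nabla^2\psi=-\frac{|\omega|^2}{2f^2},\qquad d\omega=0, \tag{5}$$
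where $\nabla^2$ is the Laplacian. In vacuum $M_K=M$. Integrating the second equation gives $M_\psi=M+2\mathcal T$. Hence
$$Q=M+\mathcal T-h,\qquad \mathcal T=\frac1{16\pi}\int_{\mathcal O}\frac{|\omega|^2}{f^2}. \tag{6}$$
We call $\mathcal T$ the twist energy. It vanishes in the static case.

Eq. (6) suggests the reference. The metric
$$\hat\sigma_{ab}=f\gamma_{ab}+\xi_a\xi_b$$
is determined by $\gamma$ and $\xi$ alone. If $\Sigma$ is a sphere with positive Gauss curvature $\mathcal K$, then $\hat\sigma$ embeds isometrically in Euclidean space, uniquely up to rigid motions [13]. Let $k_0$ and $8\pi h_0$ be the second fundamental form and total mean curvature of this embedding. We define
$$E=Q+h_0 . \tag{7}$$
No bulk coordinates enter $h_0$. For a time translation of Minkowski space, $E$ vanishes on every convex surface. A simpler reference, available for every $\Sigma$, is the area radius $R=\sqrt{|\Sigma|/4\pi}$. It equals $h_0$ when $\hat\sigma$ is round.

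Now take the spheres $r={\rm const}$ in Kerr-Newman, with $m>0$, $a\ge0$ and $a^2+q^2\le m^2$. Put
$$\rho^2=r^2+a^2\cos^2\theta,\qquad c^2=r^2-2mr+q^2,\qquad \Delta=c^2+a^2,\qquad U=\frac{2mr-q^2}{\rho^2}.$$
Then $g_{tt}=U-1$, $g_{t\phi}=-aU\sin^2\theta$ and $g_{\phi\phi}=(r^2+a^2+a^2U\sin^2\theta)\sin^2\theta$. The unit normal is $\rho^{-1}\sqrt\Delta\,\partial_r$, and $\sqrt{-\gamma}=\rho\sqrt\Delta\sin\theta$. This gives
$$\sqrt{-\gamma}\,K=\Big(r-m+\frac{r\Delta}{\rho^2}\Big)\sin\theta,\qquad \sqrt{-\gamma}\,K^t{}_t=-\frac{r^2+a^2}{2}\,\partial_rU\,\sin\theta . \tag{8}$$
Using $\int_0^\pi\rho^{-2}\sin\theta\,d\theta=\frac2{ar}\arctan\frac ar$, we find for all $r$ outside the horizon
$$Q=m-\frac r2-\frac{\Delta}{2a}\arctan\frac ar-\frac{q^2}{4r}\Big(1+\frac{r^2+a^2}{ar}\arctan\frac ar\Big). \tag{9}$$

The vector $\xi$ is timelike on the whole sphere when $r>r_e=m+\sqrt{m^2-q^2}$. There
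$$\hat g=(c^2+a^2\cos^2\theta)\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+\Delta\sin^2\theta\,d\phi^2 . \tag{10}$$
So $\hat\sigma$ is exactly the metric of the Euclidean spheroid $(\sqrt\Delta\sin\theta\cos\phi,\sqrt\Delta\sin\theta\sin\phi,c\cos\theta)$. Its mean curvature times its area element is $c\,[1+\Delta/(c^2+a^2\cos^2\theta)]\sin\theta\,d\theta\,d\phi$, whence
$$h_0=\frac c2+\frac{\Delta}{2a}\arctan\frac ac .$$
This is the spheroidal reference of [7] with $r$ replaced by $c$, the replacement that makes the embedding isometric. We arrive at
$$E=m-\frac{r-c}2+\frac{\Delta}{2a}\Big(\arctan\frac ac-\arctan\frac ar\Big)-\frac{q^2}{4r}\Big(1+\frac{r^2+a^2}{ar}\arctan\frac ar\Big). \tag{11}$$
For $a\to0$ it becomes $\frac cr(r-c)$, the redshifted Brown-York mass of Reissner-Nordström.

## III. Properties and bounds

### Kerr-Newman

We begin at the horizon. There $2mr-q^2=r^2+a^2$. With $w=(r^2+a^2)/\rho^2$, eq. (8) gives
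$$-\sqrt{-\gamma}\,(K-K^t{}_t)=(w-1)\,[\,r(w+1)-m\,]\sin\theta .$$
For $a>0$ this is finite and strictly positive off the axis. The lapse vanishes like $\sqrt\Delta$. Hence the integral without the lapse tends to $+\infty$, and not to zero as stated in [7]. The charge (9) stays finite.

The energy (11) has the following property.

*For every Kerr-Newman black hole, $E$ is strictly increasing on $r>r_e$, and $0<E<m$.*

Since $c=r-m+O(1/r)$, we have $E\to m$ at infinity. At $r=r_e$ we have $c=0$ and $m-r/2=q^2/2r$. Using $\arctan(a/r)\le a/r$ and $a,|q|\le r$, we get
$$E(r_e)\ge\frac a2\arctan\frac ra-\frac{q^2a^2}{4r^3}\ge\frac{\pi a}8-\frac a4\ge0 .$$
It remains to examine the derivative,
$$\frac{dE}{dr}=(r-m)\int_c^r\frac{ds}{s^2+a^2}-\frac{r^2-c^2}{2(r^2+a^2)}+\frac{q^2}{2r^2}\Big(1+\frac ar\arctan\frac ar\Big).$$
Put $z=c/r\in(0,1)$, $\alpha=a/r\le1$ and $\beta=q^2/r^2$. Then $r-m=r(1+z^2-\beta)/2$. The inequality $r-m\ge c$ becomes $\beta\le(1-z)^2$. Jensen's inequality for the function $1/(s^2+a^2)$ of $s^2$ yields
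$$2\frac{dE}{dr}>\frac{3(1-z)(1+z^2-\beta)}{1+z+z^2+3\alpha^2}-\frac{1-z^2}{1+\alpha^2}+\beta .$$
The right side is affine in $\beta$, so it suffices to test the endpoints. At $\beta=0$ it is a positive multiple of $2+z^2-3\alpha^2z\ge(1-z)(2-z)>0$. At $\beta=(1-z)^2$ we use $1+z+z^2\le3$ and find that it is at least $(1-z)^2\alpha^2/(1+\alpha^2)\ge0$. This proves the claim.

### General vacuum exteriors

Let $4\pi R_*^2$ be the infimum of the areas of surfaces enclosing $\Sigma$, and put $h_+=\frac1{8\pi}\int_\Sigma\max(H,0)$. The surface may have any topology and any number of components.

*In every vacuum exterior with $M\ge0$,*
$$h_+^2\ge R_*^2+M^2 . \tag{12}$$

If $\Sigma$ is outward minimizing, then $R_*=R$ and $H\ge0$, and (12) is (1). By (6), the energy then satisfies
$$Q+R\le M+\mathcal T-\Big(\sqrt{R^2+M^2}-R\Big). \tag{13}$$

We use inverse mean curvature flow, as in earlier proofs of Minkowski inequalities [2,3,14]. A flux supplies the term $M^2$, much as the electric flux does in Jang's argument [15]. As in [16], where the inequality without the mass term is proved for complete manifolds with ${\rm Ric}\ge0$, an isoperimetric inequality controls infinity.

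We need the following results of Huisken and Ilmanen ([17], Theorem 3.1 and Lemmas 1.6, 3.4, 3.5), applied after filling in $\Sigma$ by any compact manifold.

- There is a proper, locally Lipschitz function $u\ge0$ on $\mathcal O$ which vanishes on $\Sigma$. For almost every $s>0$, the set $\{u=s\}$ has area $4\pi R_s^2$, where $R_s=R_*e^{s/2}$.
- Along a sequence $\epsilon\to0$, $u$ is the locally uniform limit of smooth functions $u_\epsilon$. They are defined on domains exhausting $\mathcal O$, vanish on $\Sigma$, and solve
$${\rm div}\,V=W,\qquad W=\sqrt{|\nabla u_\epsilon|^2+\epsilon^2},\qquad V=\nabla u_\epsilon/W .$$
- The gradients $\nabla u_\epsilon$ are locally uniformly bounded. For each $s$, the sets $\{u_\epsilon\le s\}$ remain in a fixed compact set.

We keep the Ricci term throughout the regularization. For $Y=WV-\nabla_VV$, the Ricci identity gives
$${\rm div}\,Y=W^2-\nabla_iV^j\nabla_jV^i-{\rm Ric}(V,V).$$
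Since $|V|^2=1-\epsilon^2/W^2$, we also have
$$\langle Y,\nabla u_\epsilon\rangle=|\nabla u_\epsilon|^2-Z,\qquad Z=\epsilon^2\,V(W)/W^2 .$$
On $\Sigma$ the vector $V$ is normal, so $\langle Y,\nu\rangle=|V|^2H\le\max(H,0)$.

Let $\Pi=1-V\otimes V$, which is positive definite. The matrix $\nabla V=W^{-1}\Pi\,{\rm Hess}\,u_\epsilon$ is similar to the symmetric matrix $S=W^{-1}\Pi^{1/2}({\rm Hess}\,u_\epsilon)\Pi^{1/2}$, whose trace is $W$. Let $e$ be the unit vector along $\nabla u_\epsilon$, chosen arbitrarily at critical points. Then $S_{ee}=\epsilon^2W^{-3}{\rm Hess}\,u_\epsilon(e,e)$ and $Z=|V|^2WS_{ee}$. Consequently
$$\nabla_iV^j\nabla_jV^i=|S|^2\ge S_{ee}^2+\tfrac12(W-S_{ee})^2=\tfrac12W^2-Z-\frac{\epsilon^2}{W}S_{ee}+\tfrac32S_{ee}^2\ge\tfrac12W^2-Z-\frac{\epsilon^2}6 .$$
The term $Z=-\epsilon^2V(1/W)$ is negligible after integration. Indeed, for any smooth compactly supported function $G$ on the real line,
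$$\int G(u_\epsilon)Z=\epsilon^2\int\big[G(u_\epsilon)+G'(u_\epsilon)|V|^2\big]+\epsilon^2G(0)\int_\Sigma\frac{\langle V,\nu\rangle}{W}=O(\epsilon).$$
Now let $\varphi\ge0$ be smooth and compactly supported, and integrate ${\rm div}(\varphi(u_\epsilon)Y)$ over $\mathcal O$. The result is
$$\int\big(\varphi'+\tfrac12\varphi\big)(u_\epsilon)\,|\nabla u_\epsilon|^2\ge\int\varphi(u_\epsilon)\,{\rm Ric}(V,V)-8\pi h_+\varphi(0)-O(\epsilon). \tag{14}$$

To estimate the Ricci term, define
$$\eta(s)=\sqrt{R_s^2+M^2},\qquad \lambda(s)=\frac M{2\eta(s)} .$$
These satisfy
$$\eta'=\big(\tfrac12+2\lambda^2\big)\eta-2M\lambda . \tag{15}$$
By (5), with $\lambda=\lambda(u_\epsilon)$,
$${\rm Ric}(V,V)\ge2V(\psi)^2\ge4\lambda\langle\nabla\psi,\nabla u_\epsilon\rangle-2\lambda^2W^2 .$$
Put $L(s)=\int_s^\infty\lambda\varphi$, which is non-negative and non-increasing. Since $\nabla^2\psi\le0$ and $u\ge0$,
$$\int(\lambda\varphi)(u_\epsilon)\langle\nabla\psi,\nabla u_\epsilon\rangle=L(0)\int_\Sigma\psi_\nu+\int L(u_\epsilon)\nabla^2\psi\ \longrightarrow\ L(0)\int_\Sigma\psi_\nu+\int L(u)\nabla^2\psi\ \ge\ 4\pi M\,L(0).$$
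This is the step where rotation has the favourable sign.

Push the measures $|\nabla u_\epsilon|^2d{\rm vol}/8\pi$ forward to the real line by $u_\epsilon$. They are locally bounded, so a subsequence converges weakly to a measure $\mu$ supported in $[0,\infty)$. Eq. (14) becomes
$$\int\Big[\varphi'+\big(\tfrac12+2\lambda^2\big)\varphi\Big]d\mu\ge2M\int_0^\infty\lambda\varphi\,ds-h_+\varphi(0).$$
Let $y=\mu-\eta\,1_{s>0}\,ds$ and $b=\eta(0)-h_+$. Subtracting (15), we obtain in the sense of distributions
$$y'-\big(\tfrac12+2\lambda^2\big)y\le-b\,\delta_0,\qquad y=0\ \text{ for }s<0 .$$

Suppose that (12) fails, so that $b>0$. An integrating factor gives $y\le-b\,e^{s/2}ds$ for $s>0$. Since $\eta-R_s\to0$, there are $\ell\in(0,1)$ and $s_0$ such that $\mu\le\ell R_s\,ds$ for $s>s_0$. By lower semicontinuity of the Dirichlet integral,
$$\int_{\{s_0<u<s\}}R_u^2\,|\nabla u|^2\le8\pi\ell\int_{s_0}^sR_{s'}^3\,ds'\le\frac{16\pi}3\,\ell\,R_s^3 .$$
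On the other hand, $R_u^2|\nabla u|^2\ge4R_u|\nabla u|-4$. By the coarea formula, the first term integrates to $\frac{32\pi}3(R_s^3-R_{s_0}^3)$. The level sets recede into the asymptotically Euclidean end, so the isoperimetric inequality gives ${\rm vol}\{u<s\}\le(\frac{4\pi}3+o(1))R_s^3$. The same integral is therefore at least $(\frac{16\pi}3-o(1))R_s^3$. This contradicts $\ell<1$, and (12) is proved.

### The case of equality

The Schwarzschild spheres have $h=r-M$ and $R^2=r(r-2M)$, so they saturate (1) and (13). Conversely:

*If $\Sigma$ is strictly outward minimizing, $H>0$, and equality holds in (1), then the spacetime outside $\Sigma$ is the exterior of a Schwarzschild sphere.*

Under these hypotheses $u$ is smooth near $\Sigma$, where it describes the classical flow with speed $1/H$. The leaves are again strictly outward minimizing. Moreover, any surface enclosing $\Sigma$ has area at least $|\Sigma|+\int|\nabla u|$, the integral being over the region between them ([17], section 1 and Lemma 2.4).

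Move $\Sigma$ outward with an arbitrary speed $F>0$. The standard variation formula is
$$\dot h=\frac1{4\pi}\int_\Sigma Fp,\qquad p=\det k-\tfrac12{\rm Ric}(\nu,\nu)\le\frac{H^2}4-\psi_\nu^2 .$$
The least enclosing area grows at least at the rate $\int FH$. Applying (12) to the displaced surfaces, we get $2h\int Fp\ge\int FH$. Thus $2hp\ge H$ pointwise. By the Cauchy-Schwarz inequality,
$$|\Sigma|\le2h\int_\Sigma\frac pH\le2h\int_\Sigma\Big(\frac H4-\frac{\psi_\nu^2}H\Big)\le4\pi(h^2-M_\psi^2)\le4\pi(h^2-M^2)=|\Sigma| . \tag{16}$$
Every step is therefore an equality. From $M_\psi=M$ we get $\omega=0$ in $\mathcal O$. Also $\Sigma$ is umbilic, $\psi_\nu=MH/2h$, and $2hp=H$. Together these force $H$ to be constant and $p=4\pi/|\Sigma|$.

If $M>0$, the Codazzi equation gives ${\rm Ric}(\nu,\cdot)|_{T\Sigma}=0$, so $\psi$ is locally constant on $\Sigma$. If $M=0$, the harmonic function $\psi$ has $\psi_\nu=0$ and vanishes identically. In both cases the Gauss equation gives $\mathcal K=p=4\pi/|\Sigma|$. Hence $\Sigma$ is a single round sphere.

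Along the classical flow, the middle steps of (16) give $(h^2)^{\displaystyle\cdot}\le h^2-M^2$. So equality in (1) persists for a short time, and the conclusions above hold on every leaf. The leaves are parallel round spheres with $h=R\,dR/dx$ and $h^2=R^2+M^2$. Shifting $x$ so that $x=h$, we have in a collar of $\Sigma$
$$\hat g=dx^2+(x^2-M^2)(d\theta^2+\sin^2\theta\,d\phi^2),\qquad \psi=\psi_1+\tfrac12\ln\frac{x-M}{x+M}, \tag{17}$$
with a constant $\psi_1$.

Static vacuum solutions are analytic [18]. For $M>0$, the identity $M^2|\nabla\psi|^2=\sinh^4(\psi-\psi_1)$ thus holds throughout $\mathcal O$, and infinity fixes $\psi_1=0$. The maximum principle gives $\psi<0$, so $x=-M\coth\psi$ is a proper function on $\mathcal O$. By analyticity it satisfies
$$|\nabla x|=1,\qquad {\rm Hess}\,x=\frac{x}{x^2-M^2}\,(\hat g-dx^2)$$
everywhere, and its gradient flow extends (17) to all of $\mathcal O$. For $M=0$, gluing in a Euclidean ball produces a complete flat manifold with a Euclidean end, which is $\mathbb R^3$. Finally $dA=0$ on the simply connected $\mathcal O$, so the spacetime is Schwarzschild with $r=x+M$.

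For a static exterior, and a connected surface that is outward minimizing for both $f^{-1}\hat g$ and $f\hat g$, eq. (1) can also be obtained by multiplying McCormick's inequalities for these two metrics. The second metric is the one used in [4]. Twist closes that route, because the lapse of $f^{-1}\hat g$ is no longer subharmonic. Note also that (10) is the orbit metric of Kerr with mass $\sqrt{m^2-q^2}$, up to a shift of $r$. So (12) holds in Kerr-Newman, outside the ergoregion, with $M^2$ replaced by $m^2-q^2$.

### The isometric reference

Consider a family of spheres $\Sigma_s$ moving outward with speed $F>0$, with $\mathcal K>0$ and $k\ge0$. At each point define $\vartheta\in[0,1]$ by
$$\vartheta^2=\frac{\min(\mathcal K,\det k)}{\max(\mathcal K,\det k)} .$$

*In a vacuum exterior,*
$$\frac{dE}{ds}\ge\frac1{16\pi}\int_{\Sigma_s}F\,\frac{\vartheta\,|df|^2-|\omega|^2}{(1+\vartheta)f^2}. \tag{18}$$
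*If the family ends in large coordinate spheres, then $E\le M+\mathcal T$ on every leaf. If in addition $|\omega|^2\le\vartheta|df|^2$, then $E$ is non-decreasing and $E\le M$.*

The last condition holds in every static exterior. It also holds on large coordinate spheres in every stationary exterior with $M>0$, since there $\vartheta\to1$ and $|\omega|/|df|=O(1/r)$.

For the proof, let ${\rm Sc}$ be the scalar curvature. Miao, Shi and Tam showed ([19], Theorem 3.1) that in any three-manifold
$$\frac d{ds}(h_0-h)=\frac1{16\pi}\int_{\Sigma_s}F\,\big[{\rm Sc}-2\det(k-k_0)\big].$$
In a frame that diagonalizes $k_0$, the inequality of arithmetic and geometric means gives
$$\det(k-k_0)=\det k+\mathcal K-k_{11}(k_0)_{22}-k_{22}(k_0)_{11}\le\big(\sqrt{\det k}-\sqrt{\mathcal K}\big)^2=\frac{1-\vartheta}{1+\vartheta}\,|\mathcal K-\det k| .$$
The Gauss equation reads $\mathcal K-\det k=\frac12{\rm Sc}-{\rm Ric}(\nu,\nu)$. When ${\rm Ric}\ge0$, its absolute value is at most $\frac12{\rm Sc}$. Hence, in any three-manifold of non-negative Ricci curvature,
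$$\frac d{ds}(h_0-h)\ge\frac1{8\pi}\int_{\Sigma_s}F\,\frac{\vartheta}{1+\vartheta}\,{\rm Sc}\ \ge0 . \tag{19}$$
In our case ${\rm Sc}=(|df|^2+|\omega|^2)/2f^2$ and $E=M+\mathcal T+h_0-h$. Adding $d\mathcal T/ds=-\frac1{16\pi}\int F|\omega|^2/f^2$ to (19) gives (18).

On large coordinate spheres, $h_0-h$ tends to the ADM mass of $\hat g$ [20], which is zero. So $E\to M$, and (19) gives $h_0\le h$ on every leaf. The remaining claims follow. On the Schwarzschild spheres, (18) is an equality.

### Matter and ergoregions

Finally we consider the stationary axisymmetric metrics studied in [7],
$$ds^2=-N^2dt^2+X^2(d\phi-\Omega\,dt)^2+g_2 .$$
Here $g_2$ is a metric on the meridional plane, and $\xi$ need not be timelike. The slices are asymptotically flat, with $N=1-M/r+O(r^{-2})$ and $\Omega\to0$.

Let $S$ be an axisymmetric surface in a slice. Its normal $n$, mean curvature $H_S$, area element and area radius $R_S$ now refer to the physical metric. One finds $K=H_S+n(N)/N$ and $K^t{}_t=n(N)/N-X^2\Omega\,n(\Omega)/2N^2$. Thus
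$$Q=-\frac1{8\pi}\int_SNH_S+\int_S\Omega\,j,\qquad j=-\frac{X^2\,n(\Omega)}{16\pi N},$$
where $j$ is the angular momentum density.

*If $S$ is connected and outward minimizing, and the strong energy condition holds outside it, then*
$$Q+R_S\le2M+\int_S\Omega\,j, \tag{20}$$
*with equality only for Schwarzschild spheres.*

We reduce this to Harvie's theorem [5]. It states that an asymptotically flat static spacetime obeying the strong energy condition, with connected outward minimizing boundary, satisfies $R_S\le2M+\frac1{8\pi}\int_SNH_S$. Equality holds only in Schwarzschild. It suffices to show that the static metric obtained by setting $\Omega=0$ inherits the strong energy condition.

Write ${\rm Ric}^{(4)}$ and $\overline{\rm Ric}$ for the Ricci tensors of the rotating and the static metric. In each, let $e_0$ be the unit normal of the slices and $e_\phi=X^{-1}\partial_\phi$, and let $e$ be a meridional vector. Put $\zeta=X\,d\Omega/(\sqrt2N)$. The Kaluza-Klein formulas for the circle $\phi$ give
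$$\overline{\rm Ric}_{00}={\rm Ric}^{(4)}_{00}+|\zeta|^2,\qquad \overline{\rm Ric}_{\phi\phi}={\rm Ric}^{(4)}_{\phi\phi}+|\zeta|^2,\qquad \overline{\rm Ric}(e,e)={\rm Ric}^{(4)}(e,e)-\zeta(e)^2 .$$
The components mixing $e$ with $e_0$ or $e_\phi$ vanish in both metrics, and $\overline{\rm Ric}_{0\phi}=0$. For timelike $v_\pm=e_0\pm\alpha e_\phi+e$ we have $|e|<1$, and so
$$\overline{\rm Ric}(v_+,v_+)=\tfrac12\sum_\pm{\rm Ric}^{(4)}(v_\pm,v_\pm)+(1+\alpha^2)|\zeta|^2-\zeta(e)^2\ge0 .$$
This proves (20). In the case of equality $\overline{\rm Ric}=0$. The first formula then forces $\zeta=0$, and hence $\Omega=0$. On a horizon $N=0$, and (20) is the Penrose inequality $R_S\le2M$.

## IV. Conclusion

The Brown-York energy of a stationary boundary is governed by the mean curvature in the conformal orbit metric, whose Ricci curvature is non-negative in vacuum. This leads to the sharp inequality (12) and the energy bound (13), which hold with rotation and without any spatial symmetry. The same metric provides an isometric reference. With it, the Kerr-Newman energy is the elementary function (11), which is monotone and lies between $0$ and $m$. For axisymmetric spacetimes, eq. (20) carries the comparison with $2M$ into ergoregions and allows matter.

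Two questions remain open. We have proved positivity of $E$ only for the Kerr-Newman spheres. Our bound with the isometric reference also assumes a convex foliation, and we do not know whether $R$ can be replaced by $h_0$ in (1) for every convex surface.
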